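\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\renewcommand{\refname}{Bibliography}

\begin{document}

\begin{center}
{\Large\bfseries Images of equatorial rings in Kerr spacetime\\ and the two branches of the transfer function}\\[2mm]
{\bfseries Im\'agenes de anillos ecuatoriales en el espacio-tiempo de Kerr\\ y las dos ramas de la funci\'on de transferencia}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
\centerline{\bfseries Resumen}
\noindent
Demostramos dos propiedades que los c\'odigos de trazado de rayos dan por supuestas. Para todo esp\'in $0\le a\le M$ y toda inclinaci\'on $0<\theta_o<\pi/2$ de un observador en el infinito, la imagen de cualquier orden de un anillo ecuatorial es una curva anal\'itica cerrada y estrellada. Sobre la imagen directa, el corrimiento al rojo de emisores en movimiento circular tiene exactamente un m\'aximo y un m\'inimo. Esta segunda propiedad falla en cada orden superior cuando el esp\'in es casi extremo y el disco se ve casi de canto.

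\noindent\textbf{Palabras clave:} geod\'esicas nulas, trazado de rayos, funci\'on de transferencia.

\medskip
\centerline{\bfseries Abstract}
\noindent
Codes that compute images and line profiles of a thin disc around a Kerr black hole rely on two properties of null geodesics that have been supported by numerical evidence. We prove both, for all spins $0\le a\le M$, all inclinations $0<\theta_o<\pi/2$ of an observer at infinity, and all emission radii outside the horizon. First, the image of any order of an equatorial ring is a closed analytic curve that meets each half-line from the origin of the screen exactly once. Second, on the direct image the redshift of circularly moving emitters has exactly two critical points, both nondegenerate. Hence Cunningham's transfer function has exactly two branches and is finite and positive. We also prove that the second property fails at every higher order when the spin is nearly extremal and the disc is seen nearly edge-on.

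\noindent\textbf{Keywords:} null geodesics, ray tracing, transfer function, lensing bands.
}

\section{Introduction}

In this article we study the map that sends a point of a distant observer's screen to the radius at which its light ray meets a thin accretion disc. The geodesic equations of the Kerr metric separate \citep{Carter}, and the codes GEOKERR \citep{DA} and YNOGK \citep{YW} solve them with elliptic integrals. \citet{PCT} used these codes to display rays, shadows and redshift maps of discs for selected parameters. Our aim is to determine the structure of such disc images for all parameters.

Two features of these images are built into present methods. The first is that a ring of the disc appears as one closed curve, with one point in each direction from the origin of the screen. \citet{BY} take this as the starting point of their algorithm, and the ring images of each order are drawn as a foliation of a ``lensing band'' by \citet{AART}. \citet{Zhu} uses the same property to reduce the emitter--observer problem to one-dimensional root finding. He checks it numerically and states that he does not attempt a proof.

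The second feature is that the redshift has a single maximum and a single minimum along the direct image of a ring. The transfer function of \citet{Cun} depends on it, since it uses radius and redshift as coordinates on two branches. So do the line models descended from it \citep{Speith,Dauser,Bambi}. The extreme redshifts were computed by \citet{KS} and \citet{GHL}, and \citet{Gates} classify line profiles on the premise that each ring covers its redshift interval twice. We know of no proof of either feature. The closed formulas for the emission radius \citep{GL} do not give one directly, because the roots and moduli of the elliptic functions all vary over the screen.

Theorems~\ref{th:star} and~\ref{th:two} prove the two features for an observer at infinity. Theorem~\ref{th:fail} shows that the direct image is the only order for which the second holds without restriction. This is relevant to line profiles that include higher-order images, such as those computed numerically by \citet{BD}. The rest of this section recalls the standard description of the rays \citep{Bardeen,GL}. Section~2 contains the estimates and Section~3 the theorems.

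\subsection{The Kerr metric}

In Boyer--Lindquist coordinates and geometric units,
\[
ds^2=-\frac{\Delta}{\Sigma}(dt-a\sin^2\theta\,d\phi)^2
+\frac{\sin^2\theta}{\Sigma}\big((r^2+a^2)d\phi-a\,dt\big)^2
+\frac{\Sigma}{\Delta}dr^2+\Sigma\,d\theta^2,
\]
with $\Sigma=r^2+a^2\cos^2\theta$ and $\Delta=r^2-2Mr+a^2$. Throughout, $M>0$ and $0\le a\le M$. Outside the horizon $r_+=M+\sqrt{M^2-a^2}$ we then have
\begin{equation}\label{eq:Delta}
0<\sqrt\Delta\le r-M\le r-a .
\end{equation}
The observer is at $r=\infty$ with inclination $0<\theta_o<\pi/2$. We write $s=\sin\theta_o$ and $c=\cos\theta_o$.

\subsection{The equations of motion of the photon}

The ray received at the point $(\alpha,\beta)=(\rho\cos\chi,\rho\sin\chi)$ of Bardeen's screen has, at unit energy, the constants
\begin{equation}\label{eq:const}
\lambda=-\alpha s,\qquad \eta=\beta^2+(\alpha^2-a^2)c^2,\qquad
K=\eta+(\lambda-a)^2=(\alpha+as)^2+\beta^2 .
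\end{equation}
Let $\mu=\cos\theta$ and $P=r^2+a^2-a\lambda$. We follow the ray backwards in Mino time $\tau$, the parameter used by YNOGK:
\begin{equation}\label{eq:motion}
\dot r^2=R=P^2-\Delta K,\qquad
\dot\mu^2=\Theta=(1-\mu^2)(\eta+a^2\mu^2)-\lambda^2\mu^2 .
\end{equation}
Both $z=1/r$ and $\mu$ obey second-order equations with polynomial right-hand sides, and $(z,\dot z,\mu,\dot\mu)=(0,1,c,s\beta)$ at $\tau=0$. They are therefore analytic in $(\tau,\alpha,\beta)$. Rays with $\eta\le0$ never reach the equatorial plane, so we assume $\eta>0$.

\subsection{Solution of the equations of motion}

Let $p$ be the positive root of $p^2-(\eta+\lambda^2-a^2)p-a^2\eta=0$, and put
\[
u=\eta/p,\qquad v=a^2u,\qquad b=\sqrt{p+a^2},\qquad w=a\lambda/b,\qquad k=b-w .
\]
Substitution gives
\begin{equation}\label{eq:pv}
p-v=\eta+\lambda^2-a^2,\quad pv=a^2\eta,\quad \lambda^2=b^2(1-u),\quad
v+w^2=a^2,\quad K=k^2 .
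\end{equation}
In particular $k>0$ and $p+v=b^2-w^2$. The potentials become
\begin{equation}\label{eq:fact}
\Theta=(u-\mu^2)(p+a^2\mu^2),\qquad R=(r^2-p)(r^2+v)+2Mk^2r .
\end{equation}
Since $\Theta(c)=s^2\beta^2$, we have $c^2\le u\le1$. For a function of $y\in[0,1]$ we use the mean
\[
\av{h}=\frac2\pi\int_0^{\pi/2}h(\sin\psi)\,d\psi .
\]

For the polar motion, set $\mu=\sqrt u\,\sin x$ and $W_0(y)=\sqrt{p+vy^2}$. Then $\dot x=W_0(\sin x)$. The initial phase $x_o\in(0,\pi)$ is the analytic function on the screen given by
\begin{equation}\label{eq:xo}
\sqrt u\,\sin x_o=c,\qquad \sqrt u\,\cos x_o=s\beta/\sqrt{p+a^2c^2}.
\end{equation}
The equatorial crossing of order $n=0,1,2,\dots$ occurs at
\begin{equation}\label{eq:tau}
\tau_n=\int_{x_o}^{(n+1)\pi}\frac{dx}{W_0(\sin x)}=
\begin{cases}
nH+G,&\beta<0,\\ (n+\frac12)H,&\beta=0,\\ (n+1)H-G,&\beta>0,
\end{cases}
\end{equation}
where
\[
H=\pi\av{1/W_0},\qquad G=\int_0^c\frac{d\mu}{\sqrt\Theta}.
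\]
Here $H$ is the polar half-period, and $0<G<H/2$ for $\beta\ne0$.

For the radial motion, let $I(r)=\int_r^\infty dr'/\sqrt{R(r')}$ be the time of first arrival at radius $r$. If the ray has a turning point $r_*>r_+$, then $r_*$ is the largest root of $R$ and is simple. Such a ray returns to infinity at time $T=2I(r_*)$. The substitution $r=r_*/y$ gives $T=\pi\av{1/W}$, where $(1-y^2)W^2=y^4R(r_*/y)/r_*^2$. Using $R(r_*)=0$, we can write $W$ in two ways:
\begin{gather}
(1+y)W^2=r_*^2(1+y+y^2)-(p-v)y^2+\frac{pv}{r_*^2}\,y^3,\label{eq:W1}\\
W^2=r_*^2-\frac{MK}{r_*}\,f+\frac{a^2\eta}{r_*^2}\,y^2,\qquad f(y)=\frac{2y^2}{1+y}.\label{eq:W2}
\end{gather}
The function $f$ increases from $0$ to $1$, and
\begin{equation}\label{eq:f}
0\le f-y^2\le\tfrac12y(1-y)\le\tfrac18,\qquad \av f=\frac8\pi-2=0.5464\ldots
\end{equation}

\subsection{Images of a ring}

The \emph{lensing band} $\mathcal B_n$ is the open set of screen points whose ray satisfies $r_+<r<\infty$ for $0<\tau\le\tau_n$. On it the emission radius $r_n=r(\tau_n)$ is analytic. The image of order $n$ of the equatorial ring of radius $r_s>r_+$ is the level set
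\[
\mathcal C_n(r_s)=\{(\alpha,\beta)\in\mathcal B_n:\ r_n=r_s\}.
\]
The direct image is $n=0$.

We extend $r_n$ to a function $\bar r_n:\{\eta>0\}\to[r_+,\infty]$. Its value is $r_+$ if the ray has reached the horizon by time $\tau_n$, and $\infty$ if it has returned to infinity by then. This function is continuous, because a ray can leave the strip $0<z<1/r_+$ only with $\dot z\neq0$. Indeed $\dot z^2=1$ at $z=0$, while $\dot z=0$ at the horizon would require $P(r_+)=0$. In that case either $a<M$ and $R<0$ just outside $r_+$, or $a=M$ and $r_+$ is a multiple root of $R$. Either way the horizon is not reached at finite $\tau$.

We call a point of $\mathcal B_n$ \emph{inbound}, \emph{turning} or \emph{outbound} according as $\dot r(\tau_n)$ is negative, zero or positive. The three cases are $I(r_n)=\tau_n$, $r_n=r_*$ and $T-I(r_n)=\tau_n$. For any directional derivative $\partial$ on the screen,
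\begin{equation}\label{eq:var}
\partial r_n=
\begin{cases}
\sqrt{R(r_n)}\,(\partial I-\partial\tau_n)&\text{inbound},\\
\partial r_*&\text{turning},\\
\sqrt{R(r_n)}\,(\partial I+\partial\tau_n-\partial T)&\text{outbound},
\end{cases}
\end{equation}
where $I$ is differentiated at fixed radius. The middle line holds because the nonnegative function $r_n-r_*$ vanishes there.

\subsection{Redshift and the transfer function}

An emitter on the ring with four-velocity $\gamma(\partial_t+\Omega\,\partial_\phi)$, $\Omega\ne0$, is seen with redshift factor
\begin{equation}\label{eq:g}
g=\frac{1}{\gamma(1-\Omega\lambda)}=\frac1{\gamma(1+\Omega s\alpha)} .
\end{equation}
We take $\Omega$ constant on each ring. This includes prograde and retrograde Keplerian discs. On $\mathcal C_n(r_s)$ the redshift is then a function of $\alpha$ alone, with nonzero derivative. With $g^*=(g-g_{\min})/(g_{\max}-g_{\min})$, Cunningham's transfer function is
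\begin{equation}\label{eq:F}
\mathcal F=\frac{g}{\pi r_s}\sqrt{g^*(1-g^*)}\,
\left|\frac{\partial(\alpha,\beta)}{\partial(r_s,g^*)}\right| .
\end{equation}

\section{The Method}

We determine the sign of \eqref{eq:var} in two directions. One is the radial direction on the screen, $D=\alpha\partial_\alpha+\beta\partial_\beta=\rho\,\partial_\rho$. The other is $\partial_\eta$ at fixed $\lambda$, written as a subscript. It equals $(2\beta)^{-1}\partial_\beta$ for $\beta\neq0$.

Put $\delta=a^2c^2$, so that $0\le\delta\le v$. From \eqref{eq:const} we get $D\lambda=\lambda$ and $D\eta=2\eta+2\delta$. Then \eqref{eq:pv} gives
\begin{gather}
p_\eta=\frac{b^2}{p+v},\qquad v_\eta=\frac{w^2}{p+v}=p_\eta-1,\qquad
p_{\eta\eta}=v_{\eta\eta}=-\frac{2p_\eta v_\eta}{p+v},\label{eq:peta}\\
D(p-v)=2(p-v+a^2+\delta),\qquad D(pv)=2(pv+a^2\delta),\label{eq:Dpv}\\
Dp=2b^2-2(v-\delta)p_\eta,\qquad Dv=-2(v-\delta)v_\eta .\label{eq:Dp}
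\end{gather}
We also set $\varepsilon=4a^2/(3p)$.

\subsection{The polar motion}

\begin{lemma}\label{lem:polar}
For $\beta\ne0$ we have $DG\le-G$. If $\tau_n\ge H/2$, then $D\tau_n\ge-(1+\varepsilon)\tau_n$. If $\tau_n\ge H/2$ and $p\ge a^2$, then also $D\tau_n\le-(p/b^2)\tau_n$.
\end{lemma}

\begin{proof}
For $0\le\mu\le c$ we have $D\Theta=2\Theta+2a^2(1-\mu^2)(c^2-\mu^2)\ge2\Theta$. This gives the first claim.

For $a>0$ we have $\sin^2x_o=\delta/v$, so \eqref{eq:Dp} yields $Dx_o=v_\eta\sin x_o\cos x_o$. For $a=0$ both sides vanish. Differentiating \eqref{eq:tau},
\[
D\tau_n=-\frac{Dx_o}{W_0(\sin x_o)}-\int_0^{\tau_n}\frac{D(W_0^2)}{2W_0^2}\,d\tau .
\]
Since $\tau_n\ge H/2\ge\pi/(2\sqrt{p+v})$, the first term has absolute value at most
\[
\frac{v_\eta}{2\sqrt p}\le e\,\tau_n,\qquad e:=\frac{w^2}{\pi\sqrt{p(p+v)}}\le\frac{a^2}{3p}.
\]
In the second term, $p\le W_0^2\le p+v$ and
\[
\tfrac12D(W_0^2)=b^2-(v-\delta)(p_\eta+v_\eta\sin^2x)\le b^2 .
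\]
Hence $D\tau_n/\tau_n\ge-b^2/p-a^2/(3p)=-(1+\varepsilon)$.

Now let $p\ge a^2$, so that $p\ge v$. Then
\[
\tfrac12D(W_0^2)\ge b^2-v-\frac{2vw^2}{p+v}\ge b^2-v-w^2=p,
\]
and so $D\tau_n/\tau_n\le e-p/(p+v)$. Finally, $b^2\sqrt{p+v}\le2\sqrt2\,p^{3/2}<\pi p^{3/2}$ gives
\[
e\le\frac{pw^2}{b^2(p+v)}=\frac p{p+v}-\frac p{b^2}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:second}
We have $H_\eta<0$. For $\beta\ne0$ we have $G_\eta<0$ and $GG_{\eta\eta}\ge3G_\eta^2$. If $p\ge a^2$, then $HH_{\eta\eta}<6H_\eta^2$.
\end{lemma}

\begin{proof}
The potential $\Theta$ is linear in $\eta$. With $q=(1-\mu^2)/\Theta$,
\[
G_\eta=-\frac12\int_0^c q\,\frac{d\mu}{\sqrt\Theta},\qquad
G_{\eta\eta}=\frac34\int_0^c q^2\frac{d\mu}{\sqrt\Theta}.
\]
The Cauchy--Schwarz inequality gives the claim for $G$.

Let $[\,\cdot\,]$ be the mean $\av{\cdot}$ taken with normalized weight $1/W_0$, and let
\[
\ell=\frac{(W_0^2)_\eta}{W_0^2}=\frac{b^2+w^2y^2}{(p+v)(p+vy^2)}>0 .
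\]
By \eqref{eq:peta}, with $j=w^2/b^2$,
\[
\frac{H_\eta}H=-\frac{[\ell]}2,\qquad
\frac{H_{\eta\eta}}H=\left[\ell^2\left(\frac34+\frac{W_0^2}{p+v}\,\frac{j(1+y^2)}{(1+jy^2)^2}\right)\right].
\]
If $p\ge a^2$, then $j\le\frac12$, so $2j(1+y^2)\le1+2jy^2\le(1+jy^2)^2$. Thus $H_{\eta\eta}/H\le\frac54[\ell^2]$. The function $\ell$ is monotone in $y$, and $\ell(1)/\ell(0)=(1+j)p/(p+v)$ lies in $[\frac12,\frac32]$. So $m\le\ell\le2m$, where $m=\min\ell$. Averaging $(\ell-m)(2m-\ell)\ge0$ gives $[\ell^2]\le3m[\ell]-2m^2\le\frac98[\ell]^2$. Therefore $HH_{\eta\eta}\le\frac{45}8H_\eta^2$.
\end{proof}

\subsection{The radial motion before the turning point}

\begin{lemma}\label{lem:I}
Suppose that $r_s>r_+$ and $R>0$ on $[r_s,\infty)$, and let $I=I(r_s)$. Then $I_\eta>0$, $I_{\eta\eta}>0$ and $DI>-I$. If $I\ge H/2$, then $p>a^2$ and $DI>-(p/b^2)I$.
\end{lemma}

\begin{proof}
The first two claims follow from $R_\eta=-\Delta$. Next, $DP=-a\lambda$ and $DK=2K+2(a\lambda-a^2s^2)$, so
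\begin{equation}\label{eq:S}
DR=2R-2S,\qquad S=P(r^2+a^2)+\Delta(a\lambda-a^2s^2).
\end{equation}
Hence
\[
DI=\int_{r_s}^\infty\Big(\frac SR-1\Big)\frac{dr}{\sqrt R}.
\]
On the range of integration $P$ cannot vanish, so $P>k\sqrt\Delta$. By \eqref{eq:const}, $|a\lambda-a^2s^2|=as|\alpha+as|\le ak$. With \eqref{eq:Delta} this gives
\[
S\ge P\big(r^2+a^2-a(r-a)\big)\ge P\big(\tfrac12(r^2+a^2)+a^2\big)>0 ,
\]
and therefore $DI>-I$.

The substitution $r=\sqrt p/y$ shows that
\[
\frac H2=\int_{\sqrt p}^\infty\frac{dr}{\sqrt{(r^2-p)(r^2+v)}} .
\]
If $r_s\ge\sqrt p$, then \eqref{eq:fact} gives $I<H/2$. So $I\ge H/2$ forces $p>r_s^2>a^2$, and hence $b^2>2a^2$. Since $R<P^2$ and $P\le r^2+a^2+ab$,
\[
\frac SR\ge\frac{\frac12(r^2+a^2)+a^2}{r^2+a^2+ab}>\frac{a^2}{b^2}=1-\frac p{b^2}.\qedhere
\]
\end{proof}

\subsection{Rays with a turning point}\label{sec:turn}

All derivatives are taken at fixed $M$ and $a$. The statements below do not depend on the unit of length. So, \emph{after differentiating}, we choose the unit in which $r_*=1$ for the ray considered. Then $0\le a\le M<1$. Put
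\[
d=\sqrt{\Delta(1)}\le1-M,\qquad \kappa=\frac{k(1-M)}d,\qquad \sigma=\kappa(2-\kappa),\qquad A=Mk^2,\qquad B=pv .
\]
At the turning point $kd=P=1+v-wk$. Thus
\begin{equation}\label{eq:k}
k(d+w)=1+v ,
\end{equation}
and $d+w\le1$ gives $k\ge1+v$. By \eqref{eq:fact}, $(p-1)(1+v)=2Mk^2$, so
\begin{equation}\label{eq:p}
p\ge1+2M,\qquad b\ge\sqrt{1+2M+a^2}\ge1+a .
\end{equation}
The root is simple, so $R'(1)=2kd(2-\kappa)$ is positive. Hence $1\le k\le\kappa<2$ and $0<\sigma\le1$. Since $W(1)^2=R'(1)/2$, we obtain
\begin{equation}\label{eq:AB}
M\le A\le M\kappa^2,\qquad 1-A+B=\frac{d^2\sigma}{1-M}\le(1-M)\sigma .
\end{equation}
We shall twice use the following inequality. If $X>0$ and $L(X-L)\ge XY$, then
\begin{equation}\label{eq:elem}
X-Y\kappa^2\ge L\sigma .
\end{equation}
Indeed, the difference of the two sides is $X-2L\kappa+(L-Y)\kappa^2\ge(X-L\kappa)^2/X$.

\begin{lemma}\label{lem:DT}
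For every ray with a turning point, $Dr_*>0$ and $DT<-(1+\varepsilon)T$.
\end{lemma}

\begin{proof}
Let $\omega=Dr_*$. By \eqref{eq:S}, $R'(1)\,\omega=2S(1)$. Using $a\lambda-a^2s^2=wk-(v-\delta)$ and \eqref{eq:k},
\begin{equation}\label{eq:omega}
\omega=\frac{(1+v)b-d(v-\delta)}{k(2-\kappa)}\ge\frac{b+v(b-d)}\sigma\ge\frac{b+v(a+M)}{\sigma}.
\end{equation}
In particular $\omega\ge1+a\ge1+\varepsilon$, because $a/p\le\frac13$.

Apply $D$ to \eqref{eq:W1} and use \eqref{eq:Dpv}:
\begin{align*}
(1+y)\Big(\tfrac12D(W^2)-(1+\varepsilon)W^2\Big)
={}&(\omega-1-\varepsilon)(1+y+y^2)+\big(\varepsilon(p-v)-a^2-\delta\big)y^2\\
&-\big((\omega+\varepsilon)B-a^2\delta\big)y^3 .
\end{align*}
We have $1+y+y^2\ge3y^2$, $y^3\le y^2$ and $0\le\delta\le v$. So the right-hand side is at least $Zy^2$, where
\[
Z=(3-B)\omega-3-\Big(\frac{4a^2}p-\frac{a^2}3\Big)-v\Big(1+\varepsilon+\frac{4a^2}3\Big).
\]
Since $T=\pi\av{1/W}$, it suffices to prove $Z>0$.

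Inequality \eqref{eq:elem} applies with $X=4$, $Y=M$, $L=4-M-M^2$, because $L(X-L)-XY=M^2(1-M)(3+M)$. Together with \eqref{eq:AB} it gives
\[
3-B\ge4-M\kappa^2-(1-M)\sigma\ge(3-M^2)\sigma .
\]
By \eqref{eq:p} and concavity of the square root, $b\ge b_0:=1+(2M+a^2)/3$, and $b_0\le2$. So \eqref{eq:omega} yields
\[
(3-B)\omega\ge(3-M^2)b_0+2v(a+M)\ge3+a^2+2M(1-M)+2v(a+M).
\]
For the other two terms, \eqref{eq:p} gives
\[
\frac{4a^2}p-\frac{a^2}3\le a^2+\frac{8a^2(1-M)}{3(1+2M)}\le a^2+\frac89M(1-M),\qquad
\varepsilon+\frac{4a^2}3\le\frac{16a}9\le2a .
\]
Finally $v\le a^2\le M$, so $v(2M-1)\ge-M(1-M)$. Hence
\[
Z\ge\tfrac{10}9M(1-M)+v(2M-1)\ge\tfrac19M(1-M)>0 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:Teta}
For every ray with a turning point, $T>H$. If $T<2H$, then $T_\eta<H_\eta$.
\end{lemma}

\begin{proof}
By \eqref{eq:AB} we have $A\ge M$ and $A-B\ge M$. So \eqref{eq:W2} gives
\begin{equation}\label{eq:Wup}
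W^2=1-A(f-y^2)-(A-B)y^2\le1-Mf .
\end{equation}
With $H\le\pi/\sqrt p$, \eqref{eq:p} and Jensen's inequality, we get
\[
\Big(\frac TH\Big)^2\ge\frac{1+2M}{1-M\av f}>1 .
\]
Assume now $T<2H$. Then $M<3/(2+4\av f)<0.72$.

We have $(r_*^2)_\eta=2d^2/R'(1)=(1-M)/\sigma$. Differentiating \eqref{eq:W2},
\begin{align}
(W^2)_\eta&=\frac{1-M}\sigma\Big(1+\frac{Af}2-By^2\Big)-Mf+a^2y^2\label{eq:Weta}\\
&=\frac{1-M}\sigma\Big(1+y^2-\frac{Ay^3}{1+y}\Big)-(1-M)y^2-M(f-y^2).\notag
\end{align}
The second line eliminates $B$ by the identity in \eqref{eq:AB}. Apply \eqref{eq:elem} with $X=1+y^2$, $Y=My^3/(1+y)$ and $L=X-\frac23My^2$. This is allowed because $M\le\frac34$ gives
\[
L(X-L)\ge\tfrac23My^2\big(1+\tfrac12y^2\big)\ge\tfrac12My^2(1+y^2)\ge XY .
\]
Using also $A\le M\kappa^2$ and $1\le4(1-M)$, we find
\[
(W^2)_\eta\ge(1-M)\Big(1-\tfrac23My^2-4M(f-y^2)\Big)=(1-M)(1-Mf+Mh),
\]
where
\[
h=\frac{10}3y^2-3f=\frac{y^2(10y-8)}{3(1+y)} .
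\]
This lower bound is positive by \eqref{eq:f}, so it may be combined with \eqref{eq:Wup}. The function $h$ changes sign once, from negative to positive, and $\av h=\frac{23}3-\frac{24}\pi>0$. Since $(1-Mf)^{-3/2}$ is positive and increasing in $y$, it follows that $\av{h(1-Mf)^{-3/2}}>0$. Therefore
\begin{equation}\label{eq:Tlow}
-\frac2\pi T_\eta=\av{\frac{(W^2)_\eta}{W^3}}\ge(1-M)\av{(1-Mf)^{-1/2}}\ge\frac{1-M}{\sqrt{1-M/2}} .
\end{equation}
On the other hand, $v_\eta\le M^2/(1+2M)$. With $Q=1+2M+\frac32M^2$,
\begin{equation}\label{eq:Hup}
-\frac2\pi H_\eta=\av{\frac{p_\eta+v_\eta y^2}{W_0^3}}\le\frac{1+\frac32v_\eta}{p^{3/2}}\le\frac Q{(1+2M)^{5/2}} .
\end{equation}
It remains to show that
\[
\Phi(M)=\ln\frac{(1-M)^2(1+2M)^5}{(1-M/2)\,Q^2}>0\qquad\text{for }0<M\le0.72 .
\]
We have $Q'^2-3Q\le3Q$ and $8Q\ge3(1+2M)^2$, so
\[
\Phi''=-\frac2{(1-M)^2}+\frac1{(2-M)^2}-\frac{20}{(1+2M)^2}+\frac{2(Q'^2-3Q)}{Q^2}<0 .
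\]
Also $\Phi(0)=0$. At $M=0.72$ the numerator of the fraction exceeds $6.78$ and the denominator is less than $6.63$. Concavity completes the proof.
\end{proof}

\section{Results}

\subsection{Rays and ring images}

\begin{theorem}\label{th:star}
Let $0\le a\le M$, $0<\theta_o<\pi/2$ and $n\ge0$. Each half-line from the origin of the screen meets $\mathcal B_n$ in one nonempty open interval. On this interval $\partial_\rho r_n>0$, and $r_n$ increases from $r_+$ to $\infty$.

Consequently, for every $r_s>r_+$, the image $\mathcal C_n(r_s)$ is a closed curve $\rho=\rho_n(r_s,\chi)$, where $\rho_n$ is positive and analytic and $\partial\rho_n/\partial r_s>0$. The band $\mathcal B_n$ is an open annulus foliated by these curves.
\end{theorem}

\begin{proof}
We first show $Dr_n>0$, using \eqref{eq:var}. At an inbound point with $n=0$ and $\beta<0$ we have $I=\tau_0=G$. Lemmas~\ref{lem:polar} and~\ref{lem:I} give $DI>-I\ge D\tau_0$. At any other inbound point $I=\tau_n\ge H/2$. The same lemmas give $p>a^2$ and
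\[
DI>-(p/b^2)I\ge D\tau_n .
\]
At a turning point $Dr_n=Dr_*>0$ by Lemma~\ref{lem:DT}. At an outbound point $\tau_n>T/2>H/2$ by Lemma~\ref{lem:Teta}. Then Lemmas~\ref{lem:polar}, \ref{lem:I} and~\ref{lem:DT} give
\[
DI+D\tau_n-DT>(1+\varepsilon)(T-I-\tau_n)=0 .
\]

Now fix $\chi$. The condition $\eta>0$ defines an interval $(\rho_{\min},\infty)$. On it $\bar r_n$ is continuous, with positive derivative wherever $r_+<\bar r_n<\infty$. So every value in $(r_+,\infty)$ is crossed only upwards, and hence at most once. It remains to find the limits at the two ends.

As $\rho\downarrow\rho_{\min}$ we have $p\le\eta/c^2\to0$. Since $\sin x_o\ge c$, the integral \eqref{eq:tau} tends to infinity. For small $p$ we have $R\ge r^2(r^2-p)>0$ on $[r_+,\infty)$, so the ray reaches the horizon in bounded time. Thus $\bar r_n=r_+$ near $\rho_{\min}$.

As $\rho\to\infty$ we have $p\to\infty$ and $k^2/p\to1$, uniformly in $\chi$. By \eqref{eq:fact}, for any fixed $r>2M$ we eventually have $R(r)<0$, and the ray stays outside that radius. Thus $\bar r_n\to\infty$.

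Every value in $(r_+,\infty)$ is therefore taken exactly once. The properties of $\rho_n$ follow from the implicit function theorem.
\end{proof}

This is the uniqueness statement of \citet[Eq.~(14)]{Zhu} in the case of equatorial sources and an observer at infinity. It also shows that $\bar r_n$ is nondecreasing in $\rho$. So bisection in $\rho$ converges to the ring image even when some trial rays miss the disc: a captured ray has $\rho$ too small, and an escaped ray has $\rho$ too large.

\subsection{The direct image of the accretion disc}

\begin{theorem}\label{th:two}
Let $0\le a\le M$, $0<\theta_o<\pi/2$ and $r_s>r_+$. The restriction of $\alpha$ to $\mathcal C_0(r_s)$ has exactly two critical points, a nondegenerate maximum and a nondegenerate minimum. The same holds for the redshift \eqref{eq:g}. Both points lie in $\beta>0$, and their photons meet no radial turning point between the ring and the observer.
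\end{theorem}

\begin{proof}
The critical points of $\alpha$ on the level curve are the points where $\partial_\beta r_0=0$. We use \eqref{eq:var} to locate them.

If $\beta\le0$, the point is inbound, because $\tau_0\le H/2$ and a turning point would be reached only at $T/2>H/2$. For $\beta<0$, Lemmas~\ref{lem:second} and~\ref{lem:I} give $\partial_\eta r_0=\sqrt R\,(I_\eta-G_\eta)>0$. For $\beta=0$ we have $\partial_\beta\eta=0$, and \eqref{eq:xo} gives $\partial_\beta x_o<0$. Hence $\partial_\beta r_0=-\sqrt R\,\partial_\beta\tau_0<0$.

Let $\beta>0$, so that $\tau_0=H-G$. At a turning point $\partial_\eta r_0=\Delta(r_*)/R'(r_*)>0$. At an outbound point $T/2<\tau_0<H$, so Lemma~\ref{lem:Teta} applies and
\[
\partial_\eta r_0=\sqrt R\,\big(I_\eta-G_\eta+H_\eta-T_\eta\big)>0 .
\]

Every critical point is therefore inbound with $\beta>0$. There $I_\eta+G_\eta-H_\eta=0$, which implies $-G_\eta>-H_\eta>0$. Also $I=H-G>H/2$, so $p>a^2$ by Lemma~\ref{lem:I}. Lemma~\ref{lem:second} and $G<H/2$ now give
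\[
G_{\eta\eta}\ge\frac{3G_\eta^2}G>\frac{6H_\eta^2}H>H_{\eta\eta}.
\]
Differentiating \eqref{eq:var} once more, at the critical point,
\[
\partial_\beta^2r_0=4\beta^2\sqrt R\,(I_{\eta\eta}+G_{\eta\eta}-H_{\eta\eta})>0 .
\]

By Theorem~\ref{th:star}, $\alpha\,\partial_\alpha r_0=Dr_0>0$ at this point. So $\alpha\ne0$, and the curve is locally a graph $\alpha(\beta)$ with
\[
\frac{\alpha''}{\alpha}=-\frac{\partial^2_\beta r_0}{Dr_0}<0 .
\]
Thus every critical point is a nondegenerate local maximum of $|\alpha|$. The curve meets $\alpha=0$ only at $\chi=\pm\pi/2$. On each of the two arcs between these points, $|\alpha|$ has an interior maximum. It has no second critical point there, since two strict maxima would enclose a local minimum. The claim for $g$ follows from \eqref{eq:g}.
\end{proof}

\begin{corollary}
For the direct image, each $g^*\in(0,1)$ occurs at exactly two points of $\mathcal C_0(r_s)$. The two branches of $\mathcal F$ join at $g^*=0$ and $g^*=1$ to form one positive analytic function on the closed curve. The line profile of a uniform thin ring that emits isotropically at one frequency is analytic on $(g_{\min},g_{\max})$. It has an inverse-square-root singularity at each end.
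\end{corollary}

\begin{proof}
Both extrema are nondegenerate, so we can write $g^*=\sin^2(\vartheta/2)$, where $\chi\mapsto\vartheta$ is an analytic diffeomorphism of the circle. Then $|dg^*/d\vartheta|=\sqrt{g^*(1-g^*)}$, and \eqref{eq:F} becomes
\[
\mathcal F=\frac{g}{\pi r_s}\,\rho_0\,\frac{\partial\rho_0}{\partial r_s}\left|\frac{d\chi}{d\vartheta}\right| .
\]
This is positive and analytic by Theorem~\ref{th:star}. The observed specific intensity is $g^3$ times the emitted one. So the profile is a power of $g$ times a constant multiple of $(\mathcal F_1+\mathcal F_2)/\sqrt{g^*(1-g^*)}$, where $\mathcal F_1$ and $\mathcal F_2$ are the two branches.
\end{proof}

\subsection{Images of higher order}

The proof of Theorem~\ref{th:two} used $T<2H$ at outbound points, which is special to the direct image. The conclusion itself is also special to it.

\begin{theorem}\label{th:fail}
For every $n\ge1$ there is $a_n<M$ with the following property. Let $a_n<a\le M$, and let $\theta_o<\pi/2$ be sufficiently close to $\pi/2$. Then some line $\alpha=\text{const}$ meets $\mathcal C_n(r_s)$ in at least four points, for all sufficiently large $r_s$. The redshift thus takes one value at least four times on this image, and has at least four local extrema on it.
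\end{theorem}

\begin{proof}
Let $N(\lambda,\eta)=T/H$, and first take $a=M$ and $\lambda>2M$. At $\eta=0$ we have $k=\lambda-M$ and
\[
R=r(r-k)(r^2+kr-2Mk).
\]
The largest root $r_*=k$ is simple and $p=\lambda^2-M^2>0$. So $N$ and the formulas of Section~\ref{sec:turn} extend analytically to $\eta=0$. We claim that
\begin{equation}\label{eq:claim}
N(\lambda_n,0)=n+1\quad\text{and}\quad N_\eta(\lambda_n,0)>0\qquad\text{for some }\lambda_n>2M .
\end{equation}

Use the unit $r_*=1$. Then the value of $M$ labels the ray, and it increases from $0$ to $1$ as $\lambda/M$ decreases from $\infty$ to $2$. We have
\[
k=\kappa=\sigma=1,\qquad v=0,\qquad w=M,\qquad p=1+2M,\qquad W^2=1-Mf .
\]
So $N=\sqrt{1+2M}\,\av{1/W}$ is strictly increasing in $M$. It tends to infinity as $M\to1$, because $1-f\le1-y^2$. At $M=0.6$, convexity of $1/W$ as a function of $f$ gives
\[
N\le\sqrt{2.2}\,\Big(1-\av f+\av f/\sqrt{0.4}\Big)<1.96 .
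\]
Hence $N=n+1$ at some $M\in(0.6,1)$. There $\av{1/W}\ge2/\sqrt{1+2M}$.

By \eqref{eq:Weta} and $y^2\le f$, we have $(W^2)_\eta\le\frac12(1-M)(1+W^2)$. Also \eqref{eq:Hup} is now an equality. Therefore
\begin{equation}\label{eq:Neta}
\frac{4N_\eta}N\ge\frac{2Q}{(1+2M)^2}-(1-M)-\frac{\sqrt{1+2M}}2\,(1-M)\av{W^{-3}} .
\end{equation}
Since $1-f\ge\frac34(1-y^2)$, we have $W^2\ge V:=1-M+\frac34M(1-y^2)$. We use the classical identity
\[
\av{(1-my^2)^{-3/2}}=\frac{\av{(1-my^2)^{1/2}}}{1-m},\qquad 0\le m<1 .
\]
Together with Jensen's inequality it gives
\[
(1-M)\av{W^{-3}}\le\frac{\av{V^{1/2}}}{1-M/4}\le\frac{\sqrt{1-5M/8}}{1-M/4}<0.94 .
\]
The last step holds because the fraction decreases in $M$ and is below $0.94$ at $M=0.6$. So the right-hand side of \eqref{eq:Neta} exceeds
\[
M+\frac{1-M^2}{(1+2M)^2}-0.47\sqrt{1+2M}.
\]
This is greater than $0.03$ at $M=0.6$. For $M\ge0.6$ its derivative is
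\[
1-\frac{4+2M}{(1+2M)^3}-\frac{0.47}{\sqrt{1+2M}}>1-0.49-0.32>0 .
\]
This proves \eqref{eq:claim}.

Return to a fixed unit of length. By \eqref{eq:claim} there is a small $\eta_2>0$ with $N(\lambda_n,\eta_2)>n+1$. The function $N(\lambda,0)$ is strictly decreasing in $\lambda$. So we can fix $\lambda$ slightly above $\lambda_n$, and then $\eta_1\in(0,\eta_2)$, such that
\[
n+\tfrac12<N(\lambda,\eta)<n+1\quad\text{for }0\le\eta\le\eta_1,\qquad N(\lambda,\eta_2)>n+1 .
\]
The simple turning points and these strict inequalities persist for $a$ in some interval $(a_n,M]$. Fix such an $a$.

Consider the line $\alpha=-\lambda/s$. On it $\eta=\beta^2+\eta_0$, where $\eta_0=(\alpha^2-a^2)c^2$ is positive and tends to $0$ as $\theta_o\to\pi/2$. For $\theta_o$ near $\pi/2$ there are thus points $0<\beta_1<\beta_2$ at which $\eta=\eta_1$ and $\eta=\eta_2$. Moreover $G\to0$ at $\beta_1$ as $\theta_o\to\pi/2$. For $\theta_o$ close enough to $\pi/2$, equation \eqref{eq:tau} gives
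\begin{align*}
\tau_n&=(n+\tfrac12)H<T&&\text{at }\beta=0,\\
\tau_n&=(n+1)H-G>T&&\text{at }\beta=\beta_1,\\
\tau_n&<(n+1)H<T&&\text{at }\beta=\beta_2 .
\end{align*}
So $\bar r_n$ is finite at $0$ and $\beta_2$, and infinite at $\beta_1$. It tends to infinity as $\beta\to\pm\infty$, by the proof of Theorem~\ref{th:star}. By continuity, every $r_s$ larger than the two finite values is attained in each of the intervals $(-\infty,0)$, $(0,\beta_1)$, $(\beta_1,\beta_2)$ and $(\beta_2,\infty)$.

These four points have the same redshift. They cut the closed curve into four arcs. The redshift is analytic and nonconstant on the curve, so it has a local extremum inside each arc.
\end{proof}

\section{Conclusions}

The nested ring images seen in simulations of Kerr discs occur for every spin, every inclination $0<\theta_o<\pi/2$ and every order. The emission radius and the polar angle on the screen are global analytic coordinates on each lensing band. This holds even though a single point of the disc can have several images of the same order \citep{Zhu}.

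For the direct image, the two-branch description used in relativistic line models is exact at every radius where the emitters move on circles. For each higher order there are black holes with $a<M$ for which two branches are not enough. A transfer-function code that includes those images must then look for further extrema of the redshift, or integrate over the angle $\chi$, which Theorem~\ref{th:star} always permits.

Our results concern an observer at infinity and sources in the equatorial plane. The statements about redshift do not cover plunging matter, for which $g$ also depends on the radial momentum of the photon. We have not determined the smallest possible values of $a_n$.

\begin{thebibliography}{99}\small

\bibitem[Baker and Young(2025)]{BY} Baker, F.~J.~E. and Young, A.~J. (2025). Gradus.jl: spacetime-agnostic general relativistic ray-tracing for X-ray spectral modelling. arXiv:2510.15049.

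\bibitem[Bambi(2024)]{Bambi} Bambi, C. (2024). Black hole X-ray spectra: notes on the relativistic calculations. arXiv:2408.12262.

\bibitem[Bardeen(1973)]{Bardeen} Bardeen, J.~M. (1973). Timelike and null geodesics in the Kerr metric. In \emph{Black Holes (Les Astres Occlus)}, Gordon and Breach, p.~215.

\bibitem[Beckwith and Done(2005)]{BD} Beckwith, K. and Done, C. (2005). Extreme gravitational lensing near rotating black holes. \emph{MNRAS} 359, 1217. arXiv:astro-ph/0411339.

\bibitem[C\'ardenas-Avenda\~no et al.(2023)]{AART} C\'ardenas-Avenda\~no, A., Lupsasca, A. and Zhu, H. (2023). Adaptive analytical ray tracing of black hole photon rings. \emph{Phys. Rev. D} 107, 043030. arXiv:2211.07469.

\bibitem[Carter(1968)]{Carter} Carter, B. (1968). Global structure of the Kerr family of gravitational fields. \emph{Phys. Rev.} 174, 1559.

\bibitem[Cunningham(1975)]{Cun} Cunningham, C.~T. (1975). The effects of redshifts and focusing on the spectrum of an accretion disk around a Kerr black hole. \emph{ApJ} 202, 788.

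\bibitem[Dauser et al.(2010)]{Dauser} Dauser, T., Wilms, J., Reynolds, C.~S. and Brenneman, L.~W. (2010). Broad emission lines for a negatively spinning black hole. \emph{MNRAS} 409, 1534.

\bibitem[Dexter and Agol(2009)]{DA} Dexter, J. and Agol, E. (2009). A fast new public code for computing photon orbits in a Kerr spacetime. \emph{ApJ} 696, 1616.

\bibitem[Gates et al.(2020)]{GHL} Gates, D.~E.~A., Hadar, S. and Lupsasca, A. (2020). Maximum observable blueshift from circular equatorial Kerr orbiters. arXiv:2009.03310.

\bibitem[Gates et al.(2024)]{Gates} Gates, D.~E.~A., Truong, C., Sahu, A. and C\'ardenas-Avenda\~no, A. (2024). Morphology of relativistically broadened line emission from axisymmetric equatorial accretion disks. arXiv:2411.14338.

\bibitem[Gralla and Lupsasca(2020)]{GL} Gralla, S.~E. and Lupsasca, A. (2020). Lensing by Kerr black holes. \emph{Phys. Rev. D} 101, 044031. arXiv:1910.12873.

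\bibitem[Karas and Sochora(2010)]{KS} Karas, V. and Sochora, V. (2010). Extremal energy shifts of radiation from a ring near a rotating black hole. arXiv:1010.5785.

\bibitem[Pineda et al.(2014)]{PCT} Pineda, J., Casta\~neda, L. and Tejeiro, J.~M. (2014). Estudio de geod\'esicas nulas en un espacio axialmente sim\'etrico. arXiv:1409.1746.

\bibitem[Speith et al.(1995)]{Speith} Speith, R., Riffert, H. and Ruder, H. (1995). The photon transfer function for accretion disks around a Kerr black hole. \emph{Comput. Phys. Commun.} 88, 109.

\bibitem[Yang and Wang(2013)]{YW} Yang, X. and Wang, J. (2013). YNOGK: a new public code for calculating null geodesics in the Kerr spacetime. \emph{ApJS} 207, 6.

\bibitem[Zhu(2026)]{Zhu} Zhu, Q.-H. (2026). Caustics and image multiplicity of equatorial sources in Kerr spacetime. arXiv:2611.41060.

\end{thebibliography}

\end{document}
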